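\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathbb J}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\db}{\bar\partial}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\QED}{\hfill$\Box$\medskip}

\title{The Wang homomorphism and Gromov--Witten classes\\ via ordinary stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Gromov--Witten invariants of a closed connected symplectic manifold $(M^{2n},\omega)$ constrain the symplectic fibrations with fiber $M$. K\c edra \cite{K} proved that the generalized Wang homomorphism of such a fibration annihilates the Gromov--Witten classes of the fiber. He applied this to flux groups and to the c-splitting conjecture of Lalonde and McDuff \cite{LM}.

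His proof requires a parametrized version of the Fukaya--Ono construction \cite{FO}. We give a proof, valid in every genus, which uses that construction only in its ordinary form, for a fixed almost complex structure on a fixed target. The parametrized analysis is replaced by Stokes' theorem on a curve and some linear algebra.

\subsection{Sketch of the argument}

Coefficients are rational unless indicated. Fix an $\omega$-tame almost complex structure $J$, a class $A\in H_2(M;\mathbb Z)$ and integers $g,k\geq0$. Let $\M_{g,k}(A,J)$ be the space of stable maps, and let
$$
\GW=[ev_k(\M_{g,k}(A,J))]\in H_d(M^k),\qquad d=2(n-3)(1-g)+2c_1(A)+2k,
$$
be the class defined in \cite{FO}. Given a fibration $M\stackrel{i}{\to}P\to B$, we write $P^{(k)}\to B$ for its $k$-fold Whitney sum, which has fiber $M^k$.

\begin{defin}
A fibration over a connected finite $m$-dimensional CW-complex $B$ is {\bf simple} if $\pi_1(B)$ acts trivially on $H_*(M)$ and $\dim H_m(B)=1$.
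\end{defin}

\begin{theorem}[K\c edra]\label{T:main}
Let $(M,\omega)\to P\to B$ be a simple symplectic fibration over an $m$-dimensional base. Suppose that the differentials $\partial^r$ of its Leray--Serre spectral sequence vanish for $r\neq m$. Then the generalized Wang homomorphism of $P^{(k)}$ annihilates $\GW$.
\end{theorem}

The Wang homomorphism is recalled in Section \ref{SS:wang}. The statement in \cite{K} also assumes that $i_*A\neq0$, which we shall not need.

The proof has three steps.
\begin{enumerate}
\item We replace the base by an open subset of $\C^N$. Compact holomorphic curves in $\C^N$ are constant. Hence the ordinary stable maps to the total space are exactly the stable maps to the fibers.
\item The ordinary Kuranishi charts for these curves have $2gN$ superfluous obstruction directions, coming from $H^1(\Sigma,\mathcal O)\otimes\C^N$. By Stokes' theorem the Kuranishi section has no component in these directions, so we discard them. In genus zero there is nothing to discard.
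\item The resulting cycle in $P^{(k)}$ meets a fiber in $\GW$, which therefore survives in the spectral sequence.
\end{enumerate}

\subsection{Earlier work}

The passage from a cycle in $P^{(k)}$ to the theorem is K\c edra's. He obtains the cycle by carrying out the construction of \cite{FO} with parameters. That construction is given by L\^e and Ono \cite[Lemma 3.1]{LO}; see \cite[Section 4]{R} for another approach to families. L\^e and Ono remark that the arguments of \cite{FO} can be adapted to families, or even imply the parametrized statements. Steps 1 and 2 are a short way to obtain such an implication.

The idea behind Step 2 comes from algebraic geometry. For curves in the fibers of a bundle, the absolute and the fiberwise virtual classes differ by the Euler class of the dual Hodge bundle tensored with the tangent bundle of the base; see Maulik and Pandharipande \cite{MP}. Removing a quotient of the obstruction space is the familiar device of reduced classes and cosections \cite{KL,KT}. What we add is that over an open subset of $\C^N$ the removal can be done exactly on the ordinary charts, leaving their domains, sections and coordinate changes as they are.

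The simplification thus lies in the foundations: no Fredholm theory, gluing theorem or atlas has to be set up with parameters. We do use the form of the ordinary charts, recalled in Section \ref{SS:quote}, and not just the axioms for the resulting invariants (see Remark \ref{R:hodge}).

\section{Symplectic fibrations}\label{S:sf}

Throughout Sections \ref{S:sf} and \ref{S:gw} we assume $k\geq1$ and consider a symplectic fibration $P\to W$ over a closed connected oriented $m$-manifold, whose monodromy fixes $A$. We may take the fibration to be smooth \cite{MW}.

Embed $W$ in some $\C^N$, and let $U$ be an open tubular neighborhood of $W$. Pull $P$ back along the retraction $U\to W$ to get a symplectic fibration
$$\pi:Y\to U\subset\C^N,\qquad Y|_W=P.$$
Choose a small ball $D\subset U$ centered at a point of $W$. Choose also a symplectic trivialization near $\overline D$, so that $Y|_D=M\times D$.

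\begin{prop}\label{P:acs}
There is an almost complex structure $\J$ on $Y$ which makes $\pi$ holomorphic, is tame on each fiber, and equals $J\oplus i$ on $M\times D$. Every $\J$-holomorphic stable map lies in a fiber. The space $Z$ of those of genus $g$, with $k$ marked points, which represent $A$ in a fiber over $W$ is compact.
\end{prop}

\pf Tame structures on the vertical tangent bundle are the sections of a bundle with contractible fibers, so one of them equals $J$ over $D$. Choose a horizontal distribution which is the product one over $D$. Give it the complex structure for which $d\pi$ is complex linear. The direct sum of the two structures is $\J$.

If $u:\Sigma\to Y$ is a stable map, then $\pi u:\Sigma\to\C^N$ is holomorphic on a compact connected curve, hence constant. The curves in $Z$ have area $\omega(A)$ in their fibers, and $W$ is compact. So $Z$ is compact by Gromov's theorem. \QED

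\section{Gromov--Witten invariants}\label{S:gw}

\subsection{The ordinary construction}\label{SS:quote}

A {\bf Kuranishi structure} on a compact space $X$ assigns to each $p\in X$ an orbifold $V_p$, a bundle $E_p\to V_p$ and a section $s_p$ whose zero set is a neighborhood of $p$. If $q$ lies in this neighborhood, a coordinate change embeds the germ of $(V_q,E_q,s_q)$ into $(V_p,E_p,s_p)$. Coordinate changes satisfy the cocycle condition and, at the zeros of $s_q$, the {\bf tangent condition}
\begin{equation}\label{E:tangent}
ds_p:TV_p/TV_q\stackrel{\cong}{\longrightarrow}E_p/E_q .
\end{equation}
The dimension of the structure is $\dim V_p-\operatorname{rank}E_p$. An orientation is a compatible orientation of the lines $\det TV_p\otimes\det E_p^*$.

Given an orientation and compatible smooth maps $f$ from the charts to a manifold, the zero set of a small transverse multisection defines a rational homology class $f_*[X]$ of that manifold. This class is invariant under oriented cobordism \cite[Sections 5, 6, 17]{FO}. We leave the finite isotropy groups out of the notation, since all our constructions are intrinsic.

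The charts which define $\GW$ have the following properties. They are constructed in \cite[Sections 12--17]{FO}; see \cite[Sections 5, 6]{TF} for an exposition and \cite[Part 4]{FOOO} for the smoothness.

\begin{enumerate}
\item[(K1)] A point $x\in V_p$ is a map $u$, close to $p$, from a nodal curve $(\Sigma,z_1,\dots,z_k)$ of genus $g$. The fiber $E_p(x)$ is a finite-dimensional space of smooth $(0,1)$-forms which take values in the tangent bundle of the target and vanish near the nodes. The chart consists of all nearby maps with $\db u\in E_p(x)$, and $s_p(x)=\db u$. The coordinate changes come from inclusions $E_q(x)\subset E_p(x)$.

\item[(K2)] Away from the necks, the domains are identified with a fixed surface which contains the supports of these forms. The deformation parameters of the stabilized domain, together with the restriction of $u$ to this surface, embed $V_p$ smoothly. The spaces $E_p(x)$ and the evaluation maps depend smoothly on $x$.\footnote{For a neck of length $T$ and twist $\vartheta$ the smooth coordinate is $e^{i\vartheta}/T$. The holomorphic gluing parameter is a smooth function of it.}

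\item[(K3)] Let $s_p(x)=0$, and let $D_u$ be the linearized operator, acting on sections which are continuous at the nodes. Then $\operatorname{im}D_u+E_p(x)$ is the whole space of forms. Each $\xi\in D_u^{-1}E_p(x)$ defines a tangent vector to $V_p$. On this vector, $ds_p$ equals $D_u\xi$ and the derivative of $u(z_1)$ equals $\xi(z_1)$. The spaces $E_p$ can be taken so large that $\xi(z_1)$ assumes every value.

\item[(K4)] The dimension is given by the Riemann--Roch formula. The orientation is obtained by deforming $D_u$ to its complex linear part.

\item[(K5)] One has $E_p(x)=\bigoplus_{\tau:\,p\in K_\tau}E_\tau(x)$, where $\tau$ runs over finitely many stable maps with small closed neighborhoods $K_\tau$. The space $E_\tau(x)$ is carried from $\tau$ to $x$ by parallel transport, using codimension two slices in the target to stabilize the domain. Any finite family of such spaces whose sums are direct can be completed, by adjoining further spaces in general position, to a system with all the properties above.
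\end{enumerate}

These facts are stated in the references for closed symplectic targets. They apply to $(Y,\J)$ at the points of $Z$, for the following reason. Since $Z$ is compact, finitely many $\tau$ suffice. Everything else in the construction involves only curves close to a single fiber. Over a small ball, $\J$ is block triangular in a trivialization, and so it is tamed by $\omega\oplus C\omega_0$ for large $C$, where $\omega_0$ is the standard form on $\C^N$. After shrinking the ball, $\J$ extends to a tame structure on the closed symplectic manifold $M\times T^{2N}$. Each chart and each coordinate change for $Y$ is therefore an ordinary one for such a manifold.

We now fix the choices. Take a system $(E^M_\tau,K_\tau)$ defining $\GW$, with charts $(V^M_p,E^M_p,s^M_p)$. For a map $(v,f)$ into $M\times D$, regard $E^M_\tau(v)$ as a space of $TY$-valued forms with zero second component. This is a space as in (K5), for the product connection and the products of the slices with $D$. Assign to it the neighborhood $K_\tau\times\overline{D'}$, where $D'\subset D$ is a small concentric ball. Complete this family to a system for $Y$.

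We obtain charts $(V_p,E_p,s_p)$, $p\in Z$, of dimension $d+2N(1-g)$. By construction,
\begin{equation}\label{E:incl}
E^M_p(v)\subset E_p(v,b)\qquad\text{if $p$ lies in the fiber over $b\in W\cap D'$.}
\end{equation}

\subsection{Removing the Hodge bundle}

Let $\Sigma$ be a compact connected nodal curve of genus $g$. Denote by $\Omega(\Sigma)$ the space of $1$-forms which are holomorphic except for at most simple poles, with opposite residues, on the two branches of each node. It has complex dimension $g$. The next lemma is Serre duality.

\begin{lemma}\label{L:serre}
Let $\theta$ be a smooth $(0,1)$-form on $\Sigma$ which vanishes near the nodes. The functional $\eta\mapsto\int_\Sigma\eta\wedge\theta$ on $\Omega(\Sigma)$ is zero if and only if $\theta=\db f$ for a continuous function $f$ which is smooth on each component. Every complex linear functional on $\Omega(\Sigma)$ arises from some $\theta$.
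\end{lemma}

\pf Suppose that $\theta=\db f$ on the normalization of $\Sigma$. By Stokes' theorem, the integral is a fixed nonzero multiple of the sum of the residues of $f\eta$. If $f$ is continuous on $\Sigma$, these residues cancel in pairs.

Conversely, suppose that the functional is zero. Testing with holomorphic forms on the components shows that $\theta=\db f$ on the normalization. The residues of the forms $\eta$ run through all $1$-cycles of the dual graph of $\Sigma$. Hence the jumps of $f$ at the nodes pair to zero with all such cycles, and can be removed by adding a constant on each component.

The last assertion holds because no nonzero $\eta$ pairs to zero with every $\theta$. \QED

For $x=(u,\Sigma,z_1,\dots,z_k)\in V_p$ put $\HH(x)=\operatorname{Hom}_\C(\Omega(\Sigma),\C^N)$, and define
$$
\sigma:E_p(x)\to\HH(x),\qquad \sigma(e)(\eta)=\int_\Sigma\eta\wedge d\pi(e).
$$
The spaces $\Omega(\Sigma)$ form the Hodge bundle, whose local frames vary holomorphically with the domain. By (K2), $\sigma$ is thus a smooth bundle map to a complex bundle $\HH$ of real rank $2gN$. Put $F_p=\ker\sigma$.

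\begin{prop}\label{P:red}
After shrinking the charts, $F_p$ is a subbundle of $E_p$ and $s_p$ is a section of $F_p$. The triples $(V_p,F_p,s_p)$, with the original coordinate changes, form an oriented system of Kuranishi charts of dimension $d+2N$.
\end{prop}

\pf Since $\pi$ is holomorphic, $d\pi(\db u)=\db(\pi u)$ for every map $u$. Lemma \ref{L:serre} then gives
$$\sigma\circ s_p=0\qquad\text{on all of }V_p .$$

Next we show that $\sigma$ is onto at $p$. Linearizing the identity for $d\pi(\db u)$ gives $d\pi(D_u\xi)=\db(d\pi\,\xi)$. By Lemma \ref{L:serre}, any element of $\HH(p)$ is given by a $\C^N$-valued form $\theta$ vanishing near the nodes. Lift $\theta$ to a $TY$-valued form, and use (K3) to write the lift as $e+D_u\xi$ with $e\in E_p(p)$. Then $\theta-d\pi(e)=\db(d\pi\,\xi)$, so $\sigma(e)$ is the given element, again by the lemma.

Shrink $V_p$ so that $\sigma$ is onto everywhere. Then $F_p$ is a subbundle and $E_p/F_p=\HH$. The dimension increases by $2gN$, and the complex orientation of $\HH$ orients the new charts.

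The formula for $\sigma$ does not depend on the chart, so $F_q=E_q\cap F_p$. As $\sigma$ is already onto on $E_q$, we get $F_p/F_q=E_p/E_q$. Hence the coordinate changes restrict to the new charts, and they still satisfy the cocycle condition and \eqref{E:tangent}. They also still preserve the orientations. \QED

\begin{rem}\label{R:hodge}{\em
The unreduced class carries an additional factor, the Euler class of $\HH$, which loses the information we need when $g>0$. This is why we work with the charts and not with the ordinary invariants of the total space.}
\end{rem}

\subsection{The intersection with a fiber}

Define $\rho:V_p\to U$ by $\rho(x)=\pi(u(z_1))$. By (K3), we may shrink the charts so that $\rho$ is a submersion. Restricting $(F_p,s_p)$ to $\rho^{-1}(W)$ gives an oriented Kuranishi structure of dimension $d+m$ on $Z$. Restricting it to $V_p^b=\rho^{-1}(b)$, for $b\in W$, gives one of dimension $d$ on the set $Z_b$ of curves over $b$.

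Shrink the charts once more, so that the segments from $\pi(u(z_j))$ to $\rho(x)$ lie in $U$. Move each point $u(z_j)$ into the fiber over $\rho(x)$ by parallel transport along its segment. This defines compatible smooth maps
$$ev:\rho^{-1}(W)\to P^{(k)}$$
which cover $\rho$. For a curve lying in a fiber, $ev$ is the usual evaluation.

\begin{lemma}\label{L:fiber}
If $b\in W\cap D'$, then $ev_*[Z_b]=\GW$ in $H_d(M^k)$.
\end{lemma}

\pf We have $Z_b=\M_{g,k}(A,J)$. By \eqref{E:incl}, (K1) and (K2), the map $v\mapsto(v,b)$ embeds the germ of $V^M_p$ in $V^b_p$. Also $E^M_p\subset F_p$, because $d\pi$ vanishes on $E^M_p$. These embeddings commute with the sections, the evaluation maps and the coordinate changes.

We claim that at a zero $x=(v,b)$ of the section, the map
$$ds_p:T_xV^b_p/T_xV^M_p\to F_p(x)/E^M_p(x)$$
is an isomorphism. Both structures have dimension $d$, so it suffices to prove that this map is onto. Note that the linearized operator at $x$ is $D_v\oplus\db$.

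Let $e=(e',e'')\in F_p(x)$. Since $\sigma(e)=0$, Lemma \ref{L:serre} gives $f:\Sigma\to\C^N$ with $\db f=e''$, and we normalize $f(z_1)=0$. By (K3) for $M$, we can write $e'=D_v\xi+e_0$ with $e_0\in E^M_p(x)$. Then
$$(D_v\oplus\db)(\xi,f)=e-e_0\in E_p(x).$$
By (K3) for $Y$, the pair $(\xi,f)$ defines a tangent vector to $V_p$ which $ds_p$ sends to $e-e_0$. It is tangent to $V_p^b$ because $f(z_1)=0$. This proves the claim.

The summand $\db$ is complex linear, with kernel $\C^N$ and cokernel $\HH(x)$. By (K4), the orientation of $(V_p,E_p)$ is therefore the product of the orientation for $M$ with the complex orientations of these two spaces. These are the two factors removed in passing to $(V^b_p,F_p)$. So the embeddings preserve orientations.

Finally, equip $Z_b\times[0,1]$ with product charts. Use $(V^M_p,E^M_p)$ at the points with $t<1/2$, and $(V^b_p,F_p)$ at those with $t\geq1/2$. The embeddings above supply the coordinate changes from charts of the first kind to charts of the second, and the claim is their tangent condition. This is an oriented cobordism between the two structures, so their classes agree. \QED

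Let $i_!:H_{d+m}(P^{(k)})\to H_d(M^k)$ denote intersection with a fiber.

\begin{prop}\label{P:cycle}
The class $y=ev_*[Z]\in H_{d+m}(P^{(k)})$ satisfies $i_!y=\pm\GW$.
\end{prop}

\pf Represent $y$ by the zero set of a small transverse multisection. By Sard's theorem, some $b\in W\cap D'$ is a regular value of $\rho$ on each of the countably many local branches of this zero set. The multisection then restricts to a transverse one for $Z_b$. The zero set of the restriction is the transverse intersection of our cycle with the fiber over $b$. Thus $i_!y=\pm ev_*[Z_b]$, the sign depending only on conventions, and Lemma \ref{L:fiber} applies. \QED

\section{The main theorem}

We write $(\overline E^r,\overline\partial^r)$ for the homology spectral sequence of $P^{(k)}\to B$.

\subsection{Generalized Wang homomorphisms}\label{SS:wang}

Assume the hypotheses of Theorem \ref{T:main}. The second page of the cohomology spectral sequence of $P^{(k)}$ is generated, as an algebra, by classes pulled back along the $k$ projections to $P$. By the Leibniz rule its differentials vanish for $r<m$, and so $\overline E^2=\overline E^m$.

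Let $[B]$ generate $H_m(B)$. The {\bf generalized Wang homomorphism} $\overline\partial:H_j(M^k)\to H_{j+m-1}(M^k)$ is defined by
$$\overline\partial^m([B]\otimes a)=[pt]\otimes\overline\partial a .$$
In cohomology, the differential $\partial_m$ of $P$ defines a map $\partial:H^j(M)\to H^{j-m+1}(M)$ by $\partial_m(1\otimes\alpha)=[B]^*\otimes\partial\alpha$.

\subsection{Vanishing on Gromov--Witten classes}

We prove a slightly more general statement.

\begin{theorem}\label{T:general}
Let $(M,\omega)\to P\to B$ be a symplectic fibration over a connected finite CW-complex, with $\pi_1(B)$ acting trivially on $H_*(M)$. For every $m$ and every $\beta\in H_m(B)$, the class $\beta\otimes\GW\in\overline E^2_{m,d}$ is annihilated by all differentials.
\end{theorem}

\pf If $k=0$ or $m=0$ there is nothing to prove. By Thom's theorem \cite{T}, $\beta$ is a rational combination of classes $h_*[W]$, where $W$ is a closed connected oriented $m$-manifold and $h:W\to B$. The monodromy orbit of $A$ lies in the finite set $A+\mathrm{Tors}\,H_2(M;\mathbb Z)$. After replacing $W$ by a finite cover, we may therefore assume that $\pi_1(W)$ fixes $A$. By naturality of the spectral sequence, it suffices to treat $B=W$ and $\beta=[W]$.

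Triangulate $W$, and let $y$ be the class of Proposition \ref{P:cycle}. The group
$$\overline E^1_{m,d}=H_{m+d}\big(P^{(k)},P^{(k)}|_{W^{(m-1)}}\big)$$
is a sum of copies of $H_d(M^k)$, one for each top simplex. Each component of the image of $y$ is its intersection with a fiber. Hence $y$ represents $\pm[W]\otimes\GW$ in $\overline E^2_{m,d}$. A class which comes from the homology of the total space is annihilated by all differentials. \QED

\noindent{\bf Proof of Theorem \ref{T:main}: }
Take $\beta=[B]$ in Theorem \ref{T:general}. Then $[pt]\otimes\overline\partial\,\GW=0$ in $\overline E^m=\overline E^2$, so $\overline\partial\,\GW=0$. \QED

\subsection{The cohomological form}

Put $\Phi_A(\alpha_1,\dots,\alpha_k)=\langle\alpha_1\times\dots\times\alpha_k,\GW\rangle$. The following identity is the form of the theorem used for the applications in \cite{K}.

\begin{cor}
Under the hypotheses of Theorem \ref{T:main},
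$$
\sum_{j=1}^k(-1)^{(m-1)(\deg\alpha_1+\dots+\deg\alpha_{j-1})}\,
\Phi_A(\alpha_1,\dots,\partial\alpha_j,\dots,\alpha_k)=0 .
$$
\end{cor}

\pf The cohomological Wang homomorphism of $P^{(k)}$ is a derivation of degree $1-m$, and it restricts to $\partial$ on each factor of $H^*(M)^{\otimes k}$. Up to sign it is the transpose of $\overline\partial$. The sum is therefore $\pm\langle\alpha_1\times\dots\times\alpha_k,\overline\partial\,\GW\rangle=0$. \QED

The signs displayed in \cite{K} are those for even $m$. For odd $m$ the derivation has even degree, and all the signs are positive.

\end{document}
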